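\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf\LARGE Sharp thresholds for exact support recovery\\[3pt]
with dense and sparse measurement matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, to within a factor $1+o(1)$, the number of noisy linear
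measurements needed to recover exactly the support of a $k$-sparse vector in
$\R^p$ whose non-zero entries are unknown and at least $b$ in magnitude. We
assume only that $k\to\infty$ and $\limsup k/p<1$. Our first result is that
the threshold for the standard Gaussian ensemble is
\[
k+\max\Big\{\frac{2\log\binom pk}{\log(1+kb^2)},\
\frac{2(\sqrt{\log k}+\sqrt{\log p})^2}{b^2}\Big\},
\]
and that no other entry distribution with zero mean and unit variance does
better. Our second result gives the threshold for the $\gamma$-sparsified
Gaussian ensemble, for every scaling of $b$ and of the measurement sparsity
$\gamma\in(0,1]$. It settles the question of Wang, Wainwright and Ramchandran
on the tightness of their necessary conditions, which can be too small by a
factor of order $\log k$.
\end{abstract}

\noindent{\bf Keywords:} Support recovery; sparse random matrices; subset
selection; compressive sensing; sharp thresholds; error exponents.

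\section{Introduction}

Locating the non-zero entries of a sparse vector from noisy linear
observations is a basic task in regression and compressive sensing. Its
information-theoretic limit is the number of observations below which every
decoder fails, whatever its running time. This limit is the benchmark for
practical methods. It also measures what is lost when a dense measurement
matrix is replaced by a sparse one, which is cheaper to store and apply.

Wang, Wainwright and Ramchandran~\cite{WWR} proved necessary conditions for
general dense ensembles and for sparsified Gaussian ensembles, and asked
whether the latter are tight. In this paper we find the exact limit for both
the dense and the sparsified Gaussian ensembles. Sections~\ref{SecProblem}
and~\ref{SecRelated} describe the problem and earlier work.
Section~\ref{SecMain} states the results and Section~\ref{SecProof} proves
them, with technical lemmas deferred to the appendices.
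Section~\ref{SecDiscuss} lists what remains open.

\subsection{Problem formulation}\label{SecProblem}

Let $\mathcal C(b)$ be the class of vectors $\beta\in\R^p$ whose support $S$
has exactly $k$ elements and which satisfy $|\beta_j|\ge b$ for $j\in S$. We
observe a random matrix $X\in\R^{n\times p}$ with i.i.d.\ entries, together
with
\[
Y=X\beta+W,\qquad W\sim N(0,I_n)\text{ independent of }X.
\]
In the \emph{$\gamma$-sparsified Gaussian ensemble}, an entry of $X$ is
$N(0,1/\gamma)$ with probability $\gamma$ and zero otherwise. The minimax
probability of error is
\[
\Risk(n)=\inf_g\ \sup_{\beta\in\mathcal C(b)}\Prob[g(X,Y)\ne S],
\]
where the decoder $g$ may depend on $(p,k,b,\gamma)$. Recovery is
\emph{asymptotically reliable} if $\Risk(n)\to0$. All parameters may depend on
$p$, and throughout we assume that
\begin{equation}\label{EqnScaling}
k\to\infty,\qquad \limsup k/p<1 .
\end{equation}
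We call $N$ a \emph{sharp threshold} if, for each fixed $\eps>0$, we have
$\Risk(n)\to0$ when $n\ge(1+\eps)N$ and $\liminf\Risk(n)>0$ when
$n\le(1-\eps)N$. Logarithms are natural.

\subsection{Our contributions}\label{SecRelated}

For the standard Gaussian ensemble, the work of Wainwright~\cite{Wai},
Fletcher et al.~\cite{FRG}, Wang et al.~\cite{WWR} and Rahnama Rad~\cite{Rad}
determines the sample size up to constant factors in most regimes. Exact
constants are known in more restricted settings. Jin et al.~\cite{JKR} and
Scarlett and Cevher~\cite{SC} obtain them for fixed or discrete non-zero
values under conditions on the scaling. Gamarnik and Zadik~\cite{GZ} and Reeves
et al.~\cite{RXZ} treat approximate recovery of binary signals. The boundary
$\sqrt{2\log k}+\sqrt{2\log p}$ is known in the Gaussian sequence
model~\cite{BNST}, and related sharp results for regression hold when $n$ is
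at least of order $k\log(p/k)$~\cite{JJ,NT,RTZ}. Theorem~\ref{ThmDense} gives
the constant over the whole class $\mathcal C(b)$, for all scalings
in~\eqref{EqnScaling}, including those in which $n$ is proportional to $k$.

Less is known for sparsified ensembles. Omidiran and Wainwright~\cite{OW}
analyze the Lasso when $\gamma$ decays slowly, and Rahnama Rad~\cite{Rad}
poses the extension of his sufficient conditions to sparse matrices as an open
problem. The closest result is due to Chaabouni and Gamarnik~\cite{CG}. For
binary signals, with $\gamma k\to\infty$ and a fixed signal-to-noise ratio per
non-zero matrix entry, they show that a sample size matching the bound
of~\cite{WWR} suffices to recover all but a small fraction of the support.
They point out that this does not give exact recovery.
Theorem~\ref{ThmSparse} gives the sharp threshold for exact recovery, with
unknown values and no condition on $b$ or $\gamma$.

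Our threshold is the larger of a capacity term and a large-deviation term, as
in group testing with Bernoulli designs~\cite{Ald,CS}. We build on the Chernoff
bound of~\cite{Rad}, on Gallager's bound and the change of measure behind the
sphere-packing exponent~\cite{Gal}, on Ingster's argument for sparse
mixtures~\cite{Ing}, and on a R\'enyi form of the Zamir--Feder
inequality~\cite{ZF}. Refining a preliminary estimate coordinate by coordinate
on fresh rows is an idea used in~\cite{NT}.

\section{Main results and consequences}\label{SecMain}

\subsection{Sharp bounds on dense ensembles}

Define
\[
N_0=k+\max\Big\{\frac{2\log\binom pk}{\log(1+kb^2)},\
\frac{2(\sqrt{\log k}+\sqrt{\log p})^2}{b^2}\Big\}.
\]

\begin{theorem}[General ensembles]\label{ThmDense}
Let the entries of $X$ be i.i.d.\ from any fixed distribution with zero mean
and unit variance. Then asymptotically reliable recovery over $\mathcal C(b)$
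requires $n\ge(1-o(1))N_0$. For the standard Gaussian ensemble, $N_0$ is a
sharp threshold.
\end{theorem}

This improves Theorem~1 of~\cite{WWR} in two ways. The cost $k$ of not knowing
the non-zero values is added to the other terms, where~\cite{WWR} takes a
maximum, and $\log p$ is replaced by $(\sqrt{\log k}+\sqrt{\log p})^2$. Both
changes are visible in the following immediate consequence.

\begin{corollary}
Suppose that $\lim n/p>\lim k/p>0$, with both limits finite, and that $X$ is
standard Gaussian. Recovery is asymptotically reliable if
$b^2\ge(8+\eps)\frac{\log p}{n-k}$, and it is not if
$b^2\le(8-\eps)\frac{\log p}{n-k}$.
\end{corollary}

\subsection{Effect of measurement sparsity}

Let $a=b^2/\gamma$ be the signal-to-noise ratio of one non-zero matrix entry.
Write $G$ for a standard normal variable, $\phi_v$ for the $N(0,v)$ density
and $h$ for differential entropy. For $1\le\ell\le k$ and
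$L\sim\Bin(\ell,\gamma)$, put
\begin{gather*}
I_\ell=h(\E\,\phi_{1+aL})-h(\phi_1),\qquad
m_\ell=\log\Big(\frac{k+1/\gamma}{\ell}\sqrt{1+a}\Big),\\
\Psi_{\ell,\kappa}(\rho)=\E\Big[1-\exp\big(-\rho\min\{\kappa aG^2/2,\,m_\ell\}\big)\Big].
\end{gather*}
Without the truncation at $m_\ell$, the last function equals
$\Psi_{*,\kappa}(\rho)=1-(1+\rho\kappa a)^{-1/2}$. Define
\[
N_1=k+\frac{\log\binom pk}{I_k}.
\]
Let $N_2$ be the least real $n>k$ with the following property: for every
integer $1\le\ell\le k/\log k$ there is an $s\in[0,\frac12]$ such that
\begin{equation}\label{EqnCond}
\gamma n\,\Psi_{\ell,\,1-k/n}\big(s(1-s)\big)\ \ge\ \log\frac k\ell+s\log\frac pk .
\end{equation}

\begin{theorem}[Sparse ensembles]\label{ThmSparse}
For the $\gamma$-sparsified Gaussian ensemble, and for arbitrary sequences
$b>0$ and $\gamma\in(0,1]$, the quantity $N=\max\{N_1,N_2\}$ is a sharp
threshold.
\end{theorem}

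The term $N_1$ accounts for confusing $S$ with a distant support.
Condition~\eqref{EqnCond} says that the $\ell$ weakest columns in $S$ can be
told apart from the columns outside $S$.

\begin{corollary}[Three simplifications]\label{CorThree}
\leavevmode
\begin{enumerate}
\item[(a)] In general,
$\displaystyle N\asymp k+\frac{k\log(p/k)}{I_k}+\frac{\log k}{\min\{\gamma,b^2\}}$.
\item[(b)] If $\log p=O(\log k)$, then $N\sim\max\{N_1,N_2^*\}$, where $N_2^*$
is the solution $n>k$ of
\[
\gamma n=\min_{0<s\le1/2}\ \frac{(1-s)\log k+s\log p}{1-\big(1+s(1-s)(1-k/n)a\big)^{-1/2}} .
\]
\item[(c)] If $a\to0$, or if both $\gamma k\to\infty$ and
$\gamma N_0/\log k\to\infty$, then $N\sim N_0$.
\end{enumerate}
\end{corollary}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $b^2$ & $\gamma$ & Necessary~\cite{WWR} & Sharp threshold\\
\hline\hline
$\alpha p$ & $c\log k/k$ & $1$ & $\Theta(k)$ & $(1+8/c)\,k$\\ \hline
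$p^\theta$ & $1$ & $1$ & $\Theta(k)$ & $(2/\theta-1)\,k$\\ \hline
$p^\theta$ & $c/k$ & $1$ & $\Theta(k\log p)$ &
$2k\log p\,\max\big\{\frac{1-\theta}{\log(1+c)},\frac{(1+\sqrt\theta)^2}{c}\big\}$\\
\hline\hline
$p^\theta$ & $1$ & $1/k$ & $\Theta(k)$ & $k\log k$\\ \hline
$\alpha p$ & $1$ & $\sqrt{\log k}/k$ & $\Theta(k)$ & $k\sqrt{\log k}$\\ \hline
$\alpha p$ & $1/k$ & $1/k$ & $\Theta(k\log k)$ & $k\log k/(1-2/\sqrt5)$\\ \hline
\end{tabular}
\caption{Examples, for fixed $\alpha,\theta\in(0,1)$ and $c>0$.}\label{Tab}
\end{table}

The fourth row of Table~\ref{Tab} shows that Theorem~2 of~\cite{WWR} is not
tight for sublinear sparsity, even in order. By part~(a), the only missing
term at the level of orders is $(\log k)/\gamma$. The fifth row shows that
$\gamma k\to\infty$ does not by itself make sparsification harmless, since the
dense threshold there is $(1+o(1))k$.

\section{Proofs of our main results}\label{SecProof}

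We rescale so that $X_{ij}=B_{ij}G_{ij}$, with $B_{ij}$ Bernoulli$(\gamma)$ and
$G_{ij}$ standard normal, and so that $\beta_j^2\ge a$ on $S$. For the
ensembles of Theorem~\ref{ThmDense} we set $\gamma=1$ and $a=b^2$. Let $\nu$ be
the law of one entry, and put
\[
\lambda=\gamma n,\qquad \kappa=1-k/n,\qquad
J(x,A)=x\log(1+\lambda A/x),\qquad J=J(\lambda,a)=\lambda\log(1+a).
\]
The function $J(x,A)$ increases in $x$. We write $X_j$ for a column, $X_T$ for
a submatrix, and $\Pi_T$ for the projection onto the orthogonal complement of
the span of $X_T$.

Fix $\eps\in(0,1]$. Constants $c,C>0$ and the symbol $\lesssim$ may depend on
$\eps$ and on the bounds that define a regime. The constants $\eta,\delta>0$
are then chosen small enough. The abbreviation w.h.p.\ means with probability
tending to one, uniformly over $\beta$. It suffices to prove each claim along a
further subsequence of any given subsequence, so we assume that all relevant
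quantities converge in $[0,\infty]$.

The next three lemmas, proved in Appendix~\ref{AppPrelim}, are used in both
directions.

\begin{lemma}\label{LemInfo}
(a) We have $\frac12\E\log(1+aL)\le I_\ell\le\frac12\log(1+\ell b^2)$ and
$I_\ell\ge\frac\ell kI_k$, and $I_\ell$ is concave in $a$. If
$\gamma k\to\infty$ or $a\to0$, then $I_k\sim\frac12\log(1+kb^2)$.

(b) Let $\xi=\sqrt a\sum_{j\le\ell}\zeta_j$, where the $\zeta_j$ are independent
and symmetric. Then
\[
I(\xi;\xi+G)\le\E\min\{\xi^2/2,m_\ell\}+\gamma\ell+\tfrac12\textstyle\sum_j\E\zeta_j^2,
\]
and the first term on the right is at most $\sum_j\E\min\{a\zeta_j^2/2,m_\ell\}$.
\end{lemma}

We speak of \emph{high SNR} if $\gamma k\to\infty$ and $kb^2\to\infty$, and of
\emph{low SNR} otherwise.

\begin{lemma}[Four regimes]\label{LemRegimes}
Suppose that
\begin{equation}\label{EqnStanding}
n\gtrsim k,\qquad \lambda\gtrsim\log k,\qquad \lambda a\gtrsim\log k,\qquad
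nI_k\gtrsim k\log(p/k).
\end{equation}
At high SNR, $\log(p/k)=o(J)$. At low SNR, $n\gtrsim k\log k$,
$J(n/k,a)\gtrsim J$ and $nI_k\gtrsim k\log p$. Moreover, one of the following
holds.
\begin{enumerate}
\item[(I)] $J/\log p\to\infty$.
\item[(II)] $J=O(\log p)$ and $a\to\infty$. Then $\gamma k=O(1)$ and
$\log k\lesssim\lambda=o(\log p)$.
\item[(III)] $J=O(\log p)$, $a=O(1)$ and $kb^2=O(1)$.
\item[(IV)] $J=O(\log p)$, $a=O(1)$ and $kb^2\to\infty$. Then the SNR is high,
$\log p\sim\log k$ and $\lambda a\asymp\log k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemCond}
(a) In regime (I), if $\kappa\gtrsim1$ and $\lambda\ge(1+c)\log k$, then
eventually~\eqref{EqnCond} can be satisfied for every $\ell$.

(b) If $a=O(1)$, then $\Psi_{\ell,\kappa}(\rho)\sim\Psi_{*,\kappa}(\rho)$
uniformly over $\rho\le\frac14$ and $\ell\le k/\log k$.
\end{lemma}

\subsection{Proof of the necessary conditions}

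Assume that $\Risk(n)\to0$. The Fano bounds in the proofs of Theorems~1 and~2
of~\cite{WWR} give
\begin{equation}\label{EqnWWR}
nI_k\ge(1-o(1))\log\tbinom pk,\qquad nb^2\ge(2-o(1))\log p .
\end{equation}
For general ensembles, $I_k$ is to be read as $\frac12\log(1+kb^2)$, here and
in Section~\ref{SecN1}. We go further by means of two restricted ensembles. In
each, the support is uniform, so the Bayes error is at least half the
probability that some wrong support is at least as likely as the true one.

\step{Restricted ensemble A (unknown values).} Fix a set $S_0$ of $k_0$
indices and give them i.i.d.\ $N(0,\sigma^2)$ values. Place the other $k-k_0$
non-zeros uniformly at random, with value $\sqrt a$. As $\sigma\to\infty$ with
all else fixed, the prior concentrates on the signal class, and the whitening
matrix $(I+\sigma^2X_{S_0}X_{S_0}^T)^{-1/2}$ tends to $Q=\Pi_{S_0}$. Hence
$\Risk(n)$ is at least the Bayes error for the observation
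$\sum_{j\in S\setminus S_0}\sqrt a\,QX_j+W$.

\step{Restricted ensemble B (weak columns).} Within ensemble A, condition on
$X_{S_0}$, and let $\mu\le e^D\nu^{\otimes n}$ be a probability law on $\R^n$.
Mark each remaining column independently with probability
$e^{-D}\frac{d\mu}{d\nu^{\otimes n}}(X_j)$. The marks are i.i.d.\
Bernoulli$(e^{-D})$, and the marked columns are i.i.d.\ with law $\mu$.

Suppose that $(k-k_0)e^{-D}$ tends to infinity and is at least $2\ell$. Put
$p'=\lceil(p-k)e^{-D}/2\rceil$. W.h.p.\ there are at least $\ell$ marked
columns in $S\setminus S_0$ and at least $p'$ outside $S$. Choose exactly these
numbers at random, and reveal the status of all other columns. Up to $o(1)$,
the risk is then at least the Bayes error for finding a uniform $\ell$-subset
$U$ of $\ell+p'$ i.i.d.\ vectors $Z_j$ from
\[
\textstyle\sum_{j\in U}Z_j+W,\qquad\text{where } Z_j=\sqrt a\,QX_j,\quad X_j\sim\mu .
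\]

The following lemma is proved in Appendix~\ref{AppLocal}.

\begin{lemma}\label{LemLocal}
Let $k_0=\lfloor(1-\eta)k\rfloor$. Suppose that w.h.p.\ over $X_{S_0}$ there
are $\mu,D,y$ and $s\in[0,\frac12]$ such that $\|Z_1\|^2\le2y$ almost surely,
$\E\langle Z_1,Z_2\rangle^2=O(y^2/k)$, and
\[
D+s^2y\le(1-2\eta)\log k,\qquad D+(1-s)^2y\le(1-2\eta)\log p .
\]
Then $\liminf\Risk(n)>0$.
\end{lemma}

\subsubsection{The bound $N_1$}\label{SecN1}

Let $\vartheta_t$ be the probability that $X_t$ lies in the span of
$X_1,\dots,X_{t-1}$. It is non-decreasing in $t$. In ensemble A with
$k_0=k-1$, the matrix $Q$ annihilates both the true column and a given
competitor with probability at least $\vartheta_k^2$. Therefore
$\vartheta_k\to0$, and so w.h.p.\ a given set of $k_0\le k$ columns has rank
$k_0-o(k)$. In particular $n\ge(1-o(1))k$.

For the sparsified ensemble we also have $\lambda\ge(1-o(1))\log k$. Otherwise
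$(1-\gamma)^n\ge k^{-1+c}$, and w.h.p.\ both $S$ and its complement contain a
zero column. Thus~\eqref{EqnStanding} holds.

If $n/k\to\infty$, then~\eqref{EqnWWR} already gives $n\ge(1-o(1))N_1$. Suppose
that $n=O(k)$. Then $\gamma k\to\infty$ and $kb^2\to\infty$, so
$I_k\sim\frac12\log(kb^2)$. Return for a moment to the unit-variance scaling.
Take $S$ uniform and the non-zero values i.i.d.\ uniform on $[b,2b]$. Then
\[
I(S;Y\mid X)\le\tfrac n2\log(1+4kb^2)-I(\beta_S;Y\mid S,X).
\]
Bounding the conditional entropy of $\beta_S$ by that of a Gaussian with the
error covariance of the best linear estimator gives
\[
I(\beta_S;Y\mid S,X)\ge\tfrac12\E\log\det\big(I+\tfrac{b^2}{12}X_S^TX_S\big)-O(k).
\]
The entries satisfy the Lindeberg condition
$\E[X_{11}^2;|X_{11}|>\eta\sqrt k]\to0$ for each $\eta>0$. Under this condition
the Marchenko--Pastur law holds~\cite[Theorem~3.10]{BS}, and for square
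matrices it has no atom at zero. Apply it to a square submatrix of $X_S$ of
order $\min\{n,k\}\sim k$. It shows that the expected log-determinant is at
least $(1-o(1))k\log(kb^2)$. Fano's inequality now gives
\[
(1-o(1))\log\tbinom pk\le\tfrac12(n-k+o(k))\log(kb^2),
\]
which is $n\ge(1-o(1))N_1$.

\subsubsection{The remaining bound in Theorem~\ref{ThmDense}}

Put $n'=(1+\eps)n$ and $\kappa'=1-k/n'$. For $k_0=\lfloor(1-\eta)k\rfloor$ and
small $\eta$, the rank estimate above gives w.h.p.
\begin{equation}\label{EqnTrace}
\eta k/2\le\tr Q\le n'\kappa'/(1+\eps/2).
\end{equation}
Let $y'=(\sqrt{\log k}+\sqrt{\log p})^2$, and suppose that $n'\le k+2y'/b^2$.
Let $\mu$ be $\nu^{\otimes n}$ conditioned on $\|QX_1\|^2\le(1+\eta)\tr Q$. By
Markov's inequality this event has probability at least $\eta/2$, so $D=O(1)$.
Take $y=(1+\eta)b^2\tr Q/2\le(1-\eps/4)y'$. Then
$\E\langle Z_1,Z_2\rangle^2\le(2/\eta)^2b^4\tr Q=O(y^2/k)$. With
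$s=\sqrt{(\log k)/y'}$ we have $s^2y'=\log k$ and $(1-s)^2y'=\log p$.
Lemma~\ref{LemLocal} gives a contradiction. Since $\eps$ is arbitrary, this
proves the necessary condition in Theorem~\ref{ThmDense}.

\subsubsection{The bound $N_2$}

Suppose that at $n'=(1+\eps)n$ there is an $\ell\le k/\log k$ for
which~\eqref{EqnCond} fails for all $s$. By Lemma~\ref{LemCond}(a) we are not in
regime (I). Write $\lambda'=\gamma n'$, $\Psi=\Psi_{\ell,\kappa'}$ and
$w(x)=\min\{\kappa'ax^2/2,m_\ell\}$. Let $s\in[0,\frac12]$ maximize
$\lambda'\Psi(s(1-s))-s\log(p/k)$, and set
\[
\rho=s(1-s),\qquad y'=\lambda'\,\frac{d\Psi}{d\rho}(\rho),\qquad
D'=\lambda'\Psi(\rho)-\rho y'\ge0 .
\]
The first-order condition is $(1-2s)y'\le\log(p/k)$, with equality unless
$s=0$. The failure of~\eqref{EqnCond} therefore gives
\begin{equation}\label{EqnDual}
D'+s^2y'\le\log(k/\ell),\qquad D'+(1-s)^2y'\le\log(p/\ell).
\end{equation}

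Consider the tilted law $\tilde\nu(dx)=z^{-1}e^{-\rho w(x)}\nu(dx)$, where
$z=1-\gamma\Psi(\rho)$. We have $z\to1$, since $\gamma\to0$ in regime (II) and
$\gamma a\to0$ in regimes (III) and (IV). Under $\tilde\nu^{\otimes n}$, the
sum $\sum_iw(x_i)$ has mean $y'/((1+\eps)z)$. The log-likelihood ratio
$-\rho\sum_iw(x_i)-n\log z$ has mean at most $D'/((1+\eps)z)$, because
$-\log z\le(1-z)/z$. Its variance is at most $2D'/z$, because
$x^2e^{-x}\le2(1-e^{-x}-xe^{-x})$.

Let $F\ge0$ be a function of a column. Condition $\tilde\nu^{\otimes n}$ on the
event that $F$ is at most $1+\eta$ times its mean and the log-likelihood ratio
exceeds its mean by at most $C_\eta\sqrt{\log(k/\ell)}$. By the inequalities of
Markov and Chebyshev, this event has probability at least $\eta/4$. The
conditional law $\mu$ thus satisfies
\[
\mu\le(4/\eta)\,\tilde\nu^{\otimes n},\qquad \mu\le e^D\nu^{\otimes n},\qquad
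D=(1-\eps/3)D'+o(\log(k/\ell)).
\]

\step{Regime (II).} Take $k_0=0$ and $F=\sum_iw(x_i)$. By~\eqref{EqnDual},
$ke^{-D}\ge\ell(k/\ell)^{\eps/4}$, so ensemble B is available with this $\ell$.
The maximum defining $s$ is non-negative, so
$s\log(p/k)\le\lambda'=o(\log p)$. Hence $s\to0$ and $y'\le(1+o(1))\log p$.
Also $\kappa'\to1$, and the coordinates of $\mu$ are symmetric. Summing
Lemma~\ref{LemInfo}(b) over the rows shows that the information about $U$ is at
most
\[
\ell\Big[\frac{(1+\eta)y'}{(1+\eps)z\kappa'}+O(\lambda)\Big]\le(1-\eps/3)\,\ell\log p .
\]
The entropy of $U$ is at least $\ell\log(p'/\ell)\sim\ell\log p$, so Fano's
inequality contradicts $\Risk(n)\to0$.

\step{Regimes (III) and (IV).} Take $k_0=\lfloor(1-\eta)k\rfloor$ and
$F=\|Qx\|^2$. The mean of $F$ is $\tilde\sigma^2\tr Q$, where $\tilde\sigma^2$
is the variance of $\tilde\nu$. Since $a=O(1)$ and $m_\ell\to\infty$, the
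truncation in $w$ is negligible, and $n'\kappa'a\tilde\sigma^2/2\sim y'$.
By~\eqref{EqnTrace},
\[
y=(1+\eta)a\tilde\sigma^2\tr Q/2\le(1-\eps/4)y',\qquad
\E\langle Z_1,Z_2\rangle^2\le(4/\eta)^2a^2\tilde\sigma^4\tr Q=O(y^2/k).
\]
Now~\eqref{EqnDual} and Lemma~\ref{LemLocal} give a contradiction.

We conclude that $(1+\eps)n\ge N_2$ eventually. This proves the necessary
condition in Theorem~\ref{ThmSparse}.

\subsection{Proof of the sufficient condition}

Let $n\ge(1+\eps)N$. Then $\kappa\ge\eps/2$ and
$(n-k)I_k\ge(1+\eps)\log\binom pk$. For each $\ell\le k/\log k$ there is an $s$
with
\begin{equation}\label{EqnSlack}
\lambda\Psi_{\ell,\kappa}(s(1-s))\ge(1+\eps)\big[\log(k/\ell)+s\log(p/k)\big].
\end{equation}
The case $\ell=1$ gives $\lambda\ge(1+\eps)\log k$ and $\lambda a\ge8\log k$,
so~\eqref{EqnStanding} holds.

For $U\subseteq S$ with $|U|=\ell$, and $V\subseteq S^c$, define
$Q_U=\Pi_{S\setminus U}$, $L_i(U)=\sum_{j\in U}B_{ij}$,
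$d_\ell=\min\{\lambda,n/\ell\}$ and
\[
\Ev_t(U,V)=\big\{\|\Pi_{(S\setminus U)\cup V}Y\|^2\le\|Q_UW\|^2+t\big\}.
\]
The \emph{least-squares decoder} minimizes $\|\Pi_TY\|$ over sets $T$ of size
$k$. Since $\|\Pi_SY\|\le\|Q_UW\|$, it can output $(S\setminus U)\cup V$ only on
$\Ev_0(U,V)$. The next two lemmas are proved in Appendix~\ref{AppDesign}.

\begin{lemma}\label{LemDesign}
W.h.p.\ the following event $\Good$ occurs.
\begin{enumerate}
\item[(a)] $\sum_i|(\Pi_S)_{ii}-\kappa|=o(n)$.
\item[(b)] Every non-empty $U\subseteq S$ satisfies
$\sum_i(Q_U)_{ii}\,\ind[L_i(U)\ge\max\{1,\gamma\ell/2\}]\ge c\,\ell d_\ell$.
\item[(c)] If $\gamma k\to\infty$ and $\delta_1>0$ is fixed, every $U$ with
$\ell\ge\delta_1k$ has $L_i(U)\ge\gamma\ell/2$ for all but $o(n)$ rows.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemCrude}
Let $|U|=|V|=\ell$, $\Pi=\Pi_{(S\setminus U)\cup V}$ and
$\Delta_i=\sum_{j\in U}B_{ij}\beta_j^2$. Conditionally on $B_U$ and $X_{U^c}$,
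\begin{equation}\label{EqnChernoff}
\Prob[\Ev_t(U,V)]\le e^{t/4+\ell}\prod_i(1+\Delta_i/4)^{-\Pi_{ii}/2}.
\end{equation}
If at least $\eta\ell$ indices $j\in U$ have $\beta_j^2\ge A$, and
$d_\ell\ge C/\eta$, then
\begin{equation}\label{EqnCrude}
\Prob[\Ev_t(U,V)\cap\Good]\le\exp\{t/4+\ell-c\eta\ell J(d_\ell,A)\}.
\end{equation}
\end{lemma}

From now on $A=p^\eta/\lambda$, and we call $j\in S$ \emph{large} if
$\beta_j^2>A$. If $d\to\infty$, then $J(d,A)=d\log(1+p^\eta/d)\gg\log p$. So
by~\eqref{EqnCrude} and a union bound over at most $p^{2\ell}$ pairs for each
$\ell$, the following holds w.h.p.\ on any range of $\ell$ where
$d_\ell\to\infty$ uniformly:
\begin{equation}\label{EqnLarge}
\text{$\Ev_{8\ell\log p}(U,V)$ fails whenever $|U|=|V|=\ell$ and $U$ has at
least $\eta\ell$ large indices.}
\end{equation}

\subsubsection{Least squares at high SNR, and regime (I)}

\begin{proposition}\label{PropHigh}
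At high SNR, for each fixed $\delta>0$, w.h.p.\ no event $\Ev_0(U,V)$ with
$|U|=|V|=\ell\ge\delta/b^2$ occurs. In regime (I), at any SNR, the same holds
for all $\ell\ge1$.
\end{proposition}

\begin{proof}
In regime (I) at low SNR, Lemma~\ref{LemRegimes} gives $d_\ell\to\infty$ and
$J(d_\ell,a)\gtrsim J\gg\log p$. So~\eqref{EqnCrude}, with $a$ in place of $A$
and $\eta=1$, suffices.

Now assume high SNR, and let $\delta_1$ be small. For $\ell\ge\delta_1k$,
inequality~\eqref{EqnChernoff} and Lemma~\ref{LemDesign}(c) bound the
probability for each pair by
\[
\exp\{k-\tfrac12(n-k-o(n))\log(1+\delta_1kb^2/8)\}\le\tbinom pk^{-1-\eps/2}.
\]
There are at most $\binom pk$ pairs in all.

For $\ell<\delta_1k$, put $u=k/\ell$. There are at most
$\exp\{\ell[2\log(eu)+\log(p/k)]\}$ pairs of size $\ell$, and
$\sum_{\ell\le k}(ek/\ell)^{-\ell}\to0$. By~\eqref{EqnCrude} it is enough to
show that both $J$ and $J'=\frac n\ell\log(1+\ell b^2)$ exceed a large multiple
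of $\log(p/k)$ and of $\log(eu)$.

We have $J\gg\log(p/k)$. Since $J'$ decreases in $\ell$, we also have
$J'\ge(1-o(1))\frac{n}{\delta_1k}\log(1+kb^2)\ge\delta_1^{-1}\log(p/k)$. If
$\ell b^2\ge\delta$, then $J'\ge u\log(1+\delta)$ with $u>1/\delta_1$, while
$u\le\lambda a/\delta$ gives $\log(eu)=o(J)$. If $\ell b^2\le1$ and we are in
regime (I), then $J'\ge J/2\gg\log p$.
\end{proof}

Thus least squares succeeds in regime (I).

\subsubsection{Least squares in regimes (II) and (III)}

At low SNR the union bound is too weak. We replace it by a bound of Gallager's
type. For $\rho\in[0,1)$, $q=1/(1-\rho)$ and $L\sim\Bin(\ell,\gamma)$, define
\[
\Phi_\ell(\rho,\alpha)=\log\|\phi_1\|_q-\log\|\E\,\phi_{1+\alpha L}\|_q\ \ge0 .
\]
Put $\pi_\ell=1-(1-\gamma)^\ell$. The next two lemmas are proved in
Appendices~\ref{AppGallager} and~\ref{AppRenyi}.

\begin{lemma}\label{LemGallager}
At low SNR there is an event $\Good'$, occurring w.h.p., with the following
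property. Let $U\subseteq S$ have size $\ell$ and no large index, and let
$0<\rho\le\frac12$. The probability that $\Good'$ occurs together with some
$\Ev_0(U,V)$, $|V|\le(1+2\eta)\ell$, is at most
\[
\exp\big\{\rho\ell[\log(p/\ell)+5\eta\log p]-(1-\eta)n\Phi\big\},\qquad
\Phi=\min_{(1-\eta)\rho\le\rho'\le\rho}\Phi_\ell\big(\rho',(1-\rho)a\big).
\]
\end{lemma}

\begin{lemma}\label{LemRenyi}
Uniformly over $\ell\le k$, the quantity $\Phi$ above satisfies the following.
\begin{enumerate}
\item[(a)] In regime (II), if $\rho\to0$, then
$\Phi\ge(1-2\eta)\pi_\ell\Psi_{\ell,1}(\rho)$.
\item[(b)] In regime (III), if $\rho$ is a small constant, then
$\Phi\ge(1-\eta)(1-C\rho)\rho I_\ell$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{PropLow}
Let $\widehat S$ be the least-squares estimate. In regime (II), and in regime
(III) when $\log k=o(\log p)$, we have $\widehat S=S$ w.h.p. In regime (III) we
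always have $|S\setminus\widehat S|=o(k)$ w.h.p.
\end{proposition}

\begin{proof}
Suppose that $\widehat S\ne S$. By~\eqref{EqnLarge} we may assume that less than
a fraction $\eta$ of $S\setminus\widehat S$ is large. Let $U$ be the remaining
part of $S\setminus\widehat S$, let $\ell=|U|$, and let
$V=\widehat S\setminus S$. Then $|V|\le(1+2\eta)\ell$. The event $\Ev_0(U,V)$
occurs, because $(S\setminus U)\cup V\supseteq\widehat S$. We sum the bound of
Lemma~\ref{LemGallager} over the at most $(ek/\ell)^\ell$ choices of $U$.

\emph{Regime (III).} By Lemmas~\ref{LemInfo} and~\ref{LemRegimes},
$nI_\ell/\ell\ge nI_k/k\ge\max\{(1+\eps)\log(p/k),\,c\log p\}$. Fix $\rho$ and
$\eta$ small. Whenever $\log(ek/\ell)=o(\log p)$, the sum over $U$ is at most
$p^{-c\rho\ell}$. This covers all $\ell$ if $\log k=o(\log p)$. In any case it
covers $\ell\ge\delta k$, for every fixed $\delta$.

\emph{Regime (II), $\ell\le k/\log k$.} Take $\rho=s$ from~\eqref{EqnSlack}.
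Then $s\le\lambda/\log(p/k)\to0$ and $n\pi_\ell\sim\lambda\ell$, and also
$\log p\sim\log(p/k)$. The logarithm of the sum over $U$ is at most
\[
\ell\Big\{\log\frac{ek}\ell+(1+6\eta)s\log\frac pk
-(1-4\eta)(1+\eps)\Big[\log\frac k\ell+s\log\frac pk\Big]\Big\}
\le-\frac\eps2\,\ell\log\frac k\ell .
\]

\emph{Regime (II), $\ell>k/\log k$.} Let $w=\min\{aG^2/2,m_\ell\}$, so that
$\E w\asymp\min\{a,m_\ell\}\to\infty$. Lemma~\ref{LemInfo}(b) gives
$I_\ell\le\min\{\gamma\ell\,\E w,\pi_\ell m_\ell\}+2\gamma\ell$. Either
$\gamma\ell\to0$ and $\pi_\ell\sim\gamma\ell$, or $m_\ell=o(a)$ and
$\E w\sim m_\ell$. In both cases
\[
n\pi_\ell\,\E w\ge(1-o(1))nI_\ell\ge(1+\eps-o(1))\,\ell\log p .
\]
Take $\rho=\eta/\min\{a,m_\ell\}$. Then
$\Psi_{\ell,1}(\rho)\ge(1-C\eta)\rho\,\E w$ and $\rho\,\E w\gtrsim\eta$. The
logarithm of the sum over $U$ is at most
$\ell\log(e\log k)-c\eta\lambda\ell$, and $\lambda\ge\log k$.

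In every case the resulting bounds sum to $o(1)$ over $\ell$.
\end{proof}

\subsubsection{Regime (III) with $\log k\asymp\log p$}

Here $\lambda a\asymp\log p$ and $n\gtrsim k\log p$. We follow least squares
with a test of each coordinate. Split the rows into $M$ nearly equal blocks
$F_1,\dots,F_M$, indexed cyclically. The constant $M$ is large enough that
removing any two blocks leaves at least $(1+\eps/2)N$ rows.

\step{Preliminary estimates.} Let $\widehat S_t$ be the least-squares estimate
from the rows outside $F_t\cup F_{t+1}$. By Proposition~\ref{PropLow}, there is
an $\ell_0=o(k)$ such that $|S\setminus\widehat S_t|\le\ell_0$ w.h.p. Among
vectors $\theta$ with at most $\ell_0$ non-zeros outside $\widehat S_t$, let
$\hat\beta^t$ maximize the number of $i\in F_{t+1}$ with
$|Y_i-(X\theta)_i|\le1$.

The corresponding family of slabs has growth function at most
$(p+1)^{\ell_0}(en/k)^{O(k)}=e^{o(n)}$. By the Vapnik--Chervonenkis
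inequality~\cite[Chapter~12]{DGL}, empirical frequencies on $F_{t+1}$ converge
uniformly over this family, which w.h.p.\ contains the slab of $\beta$. So for
a fresh row $x$, the error $\omega=x^T(\beta-\hat\beta^t)$ satisfies
$\Prob[|G+\omega|\le1]\ge\Prob[|G|\le1]-o(1)$, where $G$ is independent of
$\omega$. This forces $\E\min\{\omega^2,1\}\to0$. We condition on an estimate
$\hat\beta^t$ with this property whenever we study block $t$.

For $i\in F_t$ put
\[
R_{ij}=Y_i-\sum_{j'\ne j}X_{ij'}\hat\beta^t_{j'}=X_{ij}\beta_j+W_i+\omega_{ij}.
\]
The error $\omega_{ij}$ is independent of $(X_{ij},W_i)$. Given the zero pattern
of the row, it is a centered Gaussian with variance at most that of $\omega$.
Hence $\E\min\{\omega_{ij}^2,1\}\to0$ uniformly in $j$.

\step{The test.} Let $\bar X_{ij}$ be $X_{ij}$ clipped to $[-K,K]$, and let
$\chi$ clip to $[-K',K']$. Here $K$ is a large constant and $K'$ is large in
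terms of $K$. We select $j$ if
\[
\sqrt a\,\Big|\sum_i\bar X_{ij}\chi(R_{ij})\Big|-\frac a2\sum_i\bar X_{ij}^2>\log\frac pk .
\]
The sum inside the absolute value is non-decreasing in $\beta_j$. By symmetry,
it is therefore enough to study the statistic without the absolute value, with
$\beta_j$ replaced by $u=0$ for $j\notin S$ and by $u=\sqrt a$ for $j\in S$.

We first remove the errors $\omega_{ij}$. Row $i$ contributes the difference
\[
\tau_i=\sqrt a\,\bar X_{ij}\big[\chi(uX_{ij}+W_i+\omega_{ij})-\chi(uX_{ij}+W_i)\big].
\]
These variables are bounded and i.i.d.\ within a block, and
$\E\tau_i^2=o(\gamma a)$. Let $f(x)=\E\chi(x+G)$. Since $0\le f'\le1$ and
$|f''|\le1$, the map $x\mapsto\E f(x+\omega_{ij})-f(x)$ is $o(1)$-Lipschitz. As
$\E\bar X_{ij}=0$, it follows that $|\E\tau_i|=o(\gamma a)$. So
$\E e^{\theta\tau_i}\le1+o(\gamma a)$ for every fixed real $\theta$. Taking
$|\theta|=3M/\eta$ shows that each block sum exceeds $(\eta/M)\log p$ in
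absolute value with probability at most $p^{-2}$. Thus w.h.p.\ the total effect
of the errors is at most $\eta\log p$ for every $j$.

It remains to study
$\Gamma_u=\sum_i[\sqrt a\,\bar X_{ij}\chi(uX_{ij}+W_i)-a\bar X_{ij}^2/2]$. Take
$s$ from~\eqref{EqnSlack} with $\ell=1$. Since $\chi$ is $1$-Lipschitz,
Gaussian concentration gives
$\E e^{\theta\chi(x+G)}\le e^{\theta f(x)+\theta^2/2}$. For large $K'$ we also
have $\bar Xf(\sqrt aX)\ge(1-\eta)\sqrt a\bar X^2$. Hence both
$\E e^{(1-s)\Gamma_0}$ and $\E e^{-s\Gamma_{\sqrt a}}$ are at most
\[
\Big(\E e^{-(1-4\eta)s(1-s)a\bar X_{11}^2/2}\Big)^n
\le e^{-(1-5\eta)\lambda\Psi_{*,1}(s(1-s))}
\le k^{-1-\eps/2}(p/k)^{-s},
\]
where the first inequality holds for large $K$. By Markov's inequality,
\[
\Prob[\Gamma_0\ge\log(p/k)-\eta\log p]\le p^{\eta-1}k^{-\eps/2},\qquad
\Prob[\Gamma_{\sqrt a}\le\log(p/k)+\eta\log p]\le p^\eta k^{-1-\eps/2}.
\]
Since $\log k\asymp\log p$, a union bound over $j$ shows that the test selects
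exactly $S$ w.h.p.

\subsubsection{Regime (IV)}

Here $\log p\sim\log k$, so~\eqref{EqnSlack} gives
$\lambda\Psi_{*,\kappa}(\frac14)\ge(1+\eps-o(1))\log p$. We use the following
lemma, proved in Appendix~\ref{AppDet}.

\begin{lemma}\label{LemDet}
Let $\Pi$ be a projection with $\sum_i|\Pi_{ii}-\kappa|\le\vartheta n$, and let
$L_1,\dots,L_n$ be i.i.d.\ $\Bin(z,\gamma)$. Then for $\alpha>0$,
\begin{multline*}
\E\Big[\det\big(I+\alpha\Pi\diag(L)\Pi\big)^{-1/2};\ \textstyle\sum_iL_i\le Cz\lambda\Big]\\
\le\exp\big\{-z\lambda\big[1-(1+\kappa\alpha)^{-1/2}\big]
+C'z\lambda\alpha(\vartheta+z\gamma\alpha)\big\},
\end{multline*}
where $C'$ depends only on $C$.
\end{lemma}

The decoder compares supports in pairs. Let $T,T'$ have size $k$, and let
$\ell=|T\setminus T'|$. If $\ell b^2\ge\delta$, the \emph{cost} of $T$ against
$T'$ is $\|\Pi_TY\|^2$. Otherwise it is
\[
\min_\theta\Big\{\|\Pi_{T\cap T'}(Y-X_{T\setminus T'}\theta)\|^2
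+8\log p\cdot\#\{j:\theta_j^2\notin[a,A]\}\Big\}.
\]
The decoder outputs the set, if there is one, whose cost is strictly smaller in
each of its comparisons. We show that $S$ wins against every
$T=(S\setminus U)\cup V$.

Proposition~\ref{PropHigh} handles $\ell b^2\ge\delta$. Suppose that
$\ell b^2<\delta$. Then $\ell=O(n/\log k)$ and $d_\ell\to\infty$. The cost of
$S$ is at most $\|Q_UW\|^2$ plus $8\log p$ for each large index in $U$.
By~\eqref{EqnLarge} we may assume that there are fewer than $\eta\ell$ such
indices. If $S$ does not win, there are then a partition $V=V_1\cup V_2$ and a
vector $\theta^*$ indexed by $V_1$, with squared entries in $[a,A]$, such that
\[
F(\theta^*)\le\|Q_UW\|^2+8(\eta\ell-|V_2|)\log p .
\]
Here $F(\theta)=\|\Pi(W+X_U\beta_U-X_{V_1}\theta)\|^2$ and
$\Pi=\Pi_{(S\setminus U)\cup V_2}$.

Since $\lambda\gtrsim\log p$, w.h.p.\ every column has squared norm and number
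of non-zeros at most $C\lambda$. The average of $F$ over the cube of half-width
$\eta\sqrt a$ around $\theta^*$ is then at most $F(\theta^*)+C\eta^2\ell\log p$.
By Jensen's inequality and $A/a\le p^\eta$,
\[
e^{-F(\theta^*)/4}\le p^{C\eta\ell}\,\E_\theta e^{-F(\theta)/4},
\]
where the entries of $\theta$ are independent and uniform on
$\{(1-\eta)\sqrt a\le|x|\le2\sqrt A\}$.

Fix such a $\theta$. Integrate out $W$ and the Gaussian entries of
$X_{U\cup V_1}$, using~\eqref{EqnGauss} in Appendix~\ref{AppDesign}. This gives
\[
\E\,e^{(\|Q_UW\|^2-F(\theta))/4}
\le2^\ell\det\big(I+\alpha\Pi\diag(L(U\cup V_1))\Pi\big)^{-1/2},
\qquad \alpha=(1-\eta)^2a/4 .
\]
The projection $\Pi$ is independent of $X_{U\cup V_1}$. On $\Good$ it satisfies
$\sum_i|\Pi_{ii}-\kappa|\le o(n)+2\ell=o(n)$. Apply Lemma~\ref{LemDet} with
$z=2\ell-|V_2|$, noting that $z\gamma\alpha\le\delta$ and
$\lambda\alpha=O(\log p)$. For small $\eta$ and $\delta$, the triple
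$(U,V_1,V_2)$ contributes probability at most
\[
p^{C\eta\ell}\,p^{-2|V_2|}\,p^{-(1+\eps/2)(2\ell-|V_2|)}\le p^{-(2+\eps/2)\ell}.
\]
There are at most $(2p^2)^\ell$ triples for each $\ell$. This completes the
proof of Theorem~\ref{ThmSparse}. \qed

\subsection{Proof of Corollary~\ref{CorThree}}

The bound $\Psi_{\ell,\kappa}\le1$ gives $N_2\ge(\log k)/\gamma$. The bound
$\Psi_{\ell,\kappa}(\rho)\le\rho\kappa a/2$ gives
\[
(N_2-k)\frac{b^2}2\ge\min_s\Big\{\frac{\log k}s+\frac{\log p}{1-s}\Big\}
=(\sqrt{\log k}+\sqrt{\log p})^2 .
\]
With Lemma~\ref{LemInfo}(a), these yield $N\ge N_0$ and the lower bound in (a).
Also $N_2\ge N_2^*$, since $\Psi_{1,\kappa}\le\Psi_{*,\kappa}$. We turn to the
upper bounds.

(a) Let $n$ be a large multiple of the stated expression. Put
$m=\min\{a,m_\ell\}$ and $s=\min\{\frac12,1/m\}$. Then
$\Psi_{\ell,\kappa}(s(1-s))\gtrsim sm\gtrsim\min\{1,a\}$, and
$I_k\lesssim\gamma km$ by Lemma~\ref{LemInfo}. Hence~\eqref{EqnCond} holds.

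(b) Take $n=(1+\eps)\max\{N_1,N_2^*\}$. Then~\eqref{EqnStanding} holds and
regime (II) is excluded, so Lemma~\ref{LemCond} gives~\eqref{EqnCond}.

(c) Lemma~\ref{LemInfo}(a) gives $N_1\le(1+o(1))N_0$. Take $n=(1+\eps)N_0$.
Then~\eqref{EqnStanding} holds and $\lambda\gg\log k$. Regime (I) is covered by
Lemma~\ref{LemCond}(a), and the hypotheses exclude regime (II). In regimes
(III) and (IV) they force $a\to0$, so
$\Psi_{\ell,\kappa}(\rho)\sim\rho\kappa a/2$. Then~\eqref{EqnCond} holds with
$s=\sqrt{\log k}/(\sqrt{\log k}+\sqrt{\log p})$. \qed

Part (c) applies when $\gamma=1$. With Theorem~\ref{ThmSparse}, it gives the
last assertion of Theorem~\ref{ThmDense}.

\section{Discussion}\label{SecDiscuss}

We have found the sharp threshold for exact support recovery with dense and
sparsified Gaussian matrices, for all scalings of $b$ and $\gamma$. The
standard Gaussian ensemble is optimal to first order among fixed entry
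distributions of zero mean and unit variance. Corollary~\ref{CorThree}(c)
identifies much sparser ensembles that do equally well.

Our converse shows that the error probability stays away from zero, which is
the criterion used in~\cite{WWR}. We have not shown that it tends to one. The
cases of bounded $k$ and of $k/p\to1$ are outside our scope. Finally, our
decoders know the parameters and use exhaustive search, and it remains open to
determine where the threshold can be reached in polynomial time.

\appendix

\section{Proofs of Lemmas~\ref{LemInfo}--\ref{LemCond}}\label{AppPrelim}

\begin{proof}[Proof of Lemma~\ref{LemInfo}]
(a) The first two bounds follow by conditioning on $L$ and from the
maximum-entropy property of the Gaussian. The increment $I_\ell-I_{\ell-1}$ is
the information that $\sqrt a\sum_{j\le\ell}X_{1j}+G$ carries about $X_{11}$.
It is non-increasing in $\ell$ by data processing, so $I_\ell/\ell$ is
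non-increasing. Mutual information in Gaussian noise is concave in the
signal-to-noise ratio~\cite{GSV}. For the last claim, use that
$L/(\gamma k)\to1$ in probability if $\gamma k\to\infty$. Otherwise use
$\log(1+x)\ge x-x^2/2$.

(b) Let $\varpi=\gamma\ell/(1+\gamma k)$, so that
$-\log(1-\varpi)\le\gamma\ell$. The mutual information is at most the expected
divergence of $N(\xi,1)$ from $(1-\varpi)\phi_1+\varpi\phi_{1+a}$. Keeping one
mixture component at a time bounds this divergence by
\[
\min\Big\{\frac{\xi^2}2+\gamma\ell,\ m_\ell+\frac{\xi^2}{2(1+a)}\Big\}.
\]
This gives the first claim. For the second, apply Jensen's inequality to the
signs of the $\zeta_j$, and use the subadditivity of $x\mapsto\min\{x,m_\ell\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemRegimes}]
By~\eqref{EqnStanding}, $J\gtrsim\log k$. At high SNR,
\[
\frac{\log(p/k)}J\lesssim\frac{\log(1+\gamma ka)}{\gamma k\log(1+a)}\to0,
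\]
as one sees by treating $a\le1$ and $a\ge1$ separately.

At low SNR, either $\gamma k=O(1)$ or $kb^2=O(1)$, so~\eqref{EqnStanding} gives
$n\gtrsim k\log k$. In both cases Lemma~\ref{LemInfo}(a) gives
$I_k\gtrsim\gamma k\log(1+a)$. Hence $J(n/k,a)\ge2nI_k/k\gtrsim J$, and
$nI_k/k\gtrsim\log k+\log(p/k)$.

In regime (II) we have $\lambda=o(J)$, so $\log(p/k)\sim\log p\gtrsim J$. The
SNR is therefore low, and since $a\to\infty$ this means $\gamma k=O(1)$. In
regime (IV) we have $\gamma k=kb^2/a\to\infty$. The SNR is high, so
$\log(p/k)=o(\log p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemCond}]
(a) We have $\min\{\kappa aG^2/2,m_\ell\}\ge c\log(1+a)\min\{G^2,1\}$. If
$a=O(1)$, take $s=\frac12$. The left side of~\eqref{EqnCond} is then
$\gtrsim J\gg\log p$. If $a\to\infty$, take $s=K/\log(1+a)$ for a large constant
$K$. The left side is then at least $(1-\eta)\lambda$, and the right side is at
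most $\log k+o(\lambda)$.

(b) Since $m_\ell\ge\log\log k$, the difference of the two functions is at most
$\rho\,\E(\kappa aG^2/2-m_\ell)_+=o(\rho\kappa a)$. On the other hand,
$\Psi_{*,\kappa}(\rho)\gtrsim\rho\kappa a$.
\end{proof}

\section{Proof of Lemma~\ref{LemLocal}}\label{AppLocal}

Use ensemble B with $\ell=\lceil k^{1-\eta}e^{-D}\rceil$. Then
$s^2y\le\log\ell-\eta\log k$ and $(1-s)^2y\le(1-\eta)\log p'$. Let $\Ev$ be the
event that $\|W+Z_j-Z_{j'}\|\le\|W\|$ for some $j\in U$ and $j'\notin U$. It
suffices to bound $\Prob[\Ev]$ away from zero.

Define another law $\bar\Prob$ by choosing $j^\star$ uniformly from $U$ and
setting $W=W'-sZ_{j^\star}$, with $W'$ standard normal. Off $\Ev$, the vector
$Z_{j^\star}$ is strictly closer to $W+Z_{j^\star}=W'+(1-s)Z_{j^\star}$ than is
each of the $p'$ competitors. On that event, nearest-neighbor decoding succeeds
for a random code with $p'+1$ words, over a channel carrying at most $(1-s)^2y$
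nats. Fano's inequality gives $\bar\Prob[\Ev]\ge\eta-o(1)$.

It remains to show that $(Z,W)$ has nearly the same law under $\Prob$ and
$\bar\Prob$. The likelihood ratio is
\[
\Lambda=\frac1\ell\sum_{j\in U}\Lambda_j,\qquad
\Lambda_j=\exp\big(-s\langle Z_j,W\rangle-s^2\|Z_j\|^2/2\big).
\]
Call $j\in U$ \emph{isolated} if $s^2|\langle Z_j,Z_{j'}\rangle|\le1/\log k$
for every other $j'\in U$. By Markov's inequality, this fails with probability
$O(\ell\log^4k/k)=o(1)$. Let $\Lambda'$ be the part of the sum over isolated
$j$ with $\Lambda_j\le\ell k^{-\eta/2}$.

Under the law tilted by $\Lambda_j$, and given $Z$, the variable
$\log\Lambda_j$ is Gaussian. Its mean is at most $\log\ell-\eta\log k$ and its
variance is at most $2\log k$. Therefore $\E\Lambda'\to1$. Moreover,
$\E[\Lambda_j\Lambda_{j'}\mid Z]=e^{s^2\langle Z_j,Z_{j'}\rangle}$, so
\[
\E\Lambda'^2\le k^{-\eta/2}+e^{1/\log k}\to1 .
\]
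Since $\Lambda'\le\Lambda$ and $\E\Lambda=1$, we obtain $\E|\Lambda-1|\to0$.
\qed

\section{Proofs of Lemmas~\ref{LemDesign} and~\ref{LemCrude}}\label{AppDesign}

\begin{proof}[Proof of Lemma~\ref{LemDesign}]
(a) Let $x_i$ be the rows of $X_S/\sqrt\gamma$. Fix $t>0$, and put
$\Sigma=\sum_ix_ix_i^T+tnI$, $u=\tr\Sigma^{-1}$ and $r_i=x_i^T\Sigma^{-1}x_i$.
Then $r_i\le1-(\Pi_S)_{ii}$ and $\sum_ir_i=k-tnu$.

We have $r_i=u_i/(1+u_i)$, where $u_i=x_i^T(\Sigma-x_ix_i^T)^{-1}x_i$. Given the
other rows, $u_i$ has mean within $1/(tn)$ of $u$. Its variance is at most
$3k/(\gamma t^2n^2)\le3/(t^2\lambda)\to0$. So w.h.p.
\[
\sum_i\Big|r_i-\frac u{1+u}\Big|=o(n),\qquad \frac u{1+u}=\frac kn-tu+o(1).
\]
Since $k/n\le1-\eps/2$, this gives $u\le C$, with $C$ independent of $t$. Also
$\sum_i[1-(\Pi_S)_{ii}-r_i]\le tnu$. Hence
$\sum_i|(\Pi_S)_{ii}-\kappa|\le(2Ct+o(1))n$, and $t$ is arbitrary.

(b) Call row $i$ \emph{free} for $U$ if $(Q_U)_{ii}\ge\kappa/2$. Since
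$Q_U\succeq\Pi_S$, part (a) implies that every $U$ has $n-o(n)$ free rows. These
rows are determined by $X_{S\setminus U}$. Given them, the number of free rows
with $L_i(U)\ge\max\{1,\gamma\ell/2\}$ is binomial. Put $\eta=\eps/8$.

If $\gamma\ell\le\eta$, the success probability is at least
$(1-\eta)\gamma\ell$. For small $c$, the Chernoff bound shows that the count is
below $c\lambda\ell$ with probability at most
$e^{-(1-2\eta)\lambda\ell}\le k^{-(1+\eps/2)\ell}$. There are at most $k^\ell$
sets $U$.

If $\gamma\ell>\eta$, each row fails with probability at most
$e^{-\gamma\ell/8}$. For small $c$, the count is then below $cn$ with
probability at most $e^{-\lambda\ell/16}$. There are at most
$(ek/\ell)^\ell\le(e\lambda/\eta)^\ell$ sets $U$. In both cases a union bound
finishes the proof.

(c) For any fixed $\eta>0$, the probability that some $U$ has $\eta n$ failing
rows is at most $2^k2^ne^{-\eta n\delta_1\gamma k/8}\to0$.
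\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemCrude}]
Let $\Pi\preceq Q$ be projections whose ranks differ by at most $\ell$. Let
$\xi\sim N(0,\Delta)$ be independent of $W$. The vector $(Q-\Pi)W$ is
independent of $\Pi W$, so Gaussian integration gives
\begin{equation}\label{EqnGauss}
\E\,e^{(\|QW\|^2-\|\Pi(W+\xi)\|^2)/4}\le2^{\ell/2}\,\E\,e^{-\|\Pi\xi\|^2/8}
=2^{\ell/2}\det(I+\Pi\Delta\Pi/4)^{-1/2}.
\end{equation}
Take $Q=Q_U$ and $\xi=X_U\beta_U$, so that $\Delta=\diag(\Delta_i)$. Apply the
concavity of the logarithm to each vector in an eigenbasis of $\Pi\Delta\Pi$ on
the range of $\Pi$. This shows that
$\log\det(I+\Pi\Delta\Pi/4)\ge\sum_i\Pi_{ii}\log(1+\Delta_i/4)$, which
proves~\eqref{EqnChernoff}.

Let $U'\subseteq U$ be the set of indices with $\beta_j^2\ge A$. Write
$\ell'=|U'|$ and $d=d_{\ell'}\ge d_\ell$. We have $Q_U\succeq Q_{U'}$ and
$\tr(Q_U-\Pi)\le\ell$. So on $\Good$, Lemma~\ref{LemDesign}(b) implies
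\[
\sum_i\Pi_{ii}\,\ind[\Delta_i\ge\lambda A/(2d)]\ge c\ell'd-\ell\ge c\ell'd/2 .
\]
This last event depends only on $B_U$ and $X_{U^c}$. Substituting it
into~\eqref{EqnChernoff} gives~\eqref{EqnCrude}.
\end{proof}

\section{Proof of Lemma~\ref{LemGallager}}\label{AppGallager}

Write $Q=Q_U$, $\xi=X_U\beta_U$, $r=Q(W+\xi)$ and
$v=\lfloor(1+2\eta)\ell\rfloor$. Let $P_V$ be the projection onto the span of
$QX_V$.

\step{The event $\Good'$.} Since $n/k\to\infty$ and $\lambda\ge\log k$, we have
$\Prob[\max_iL_i(S)>\lambda]\le n(ek/n)^\lambda\to0$. Given a zero pattern with
$\max_iL_i(S)\le\lambda$, the covariance of $W+\xi$ is at most $(1+p^\eta)I$.
A $\chi^2$ tail bound and a union bound then show that w.h.p.\
$\|P_Vr\|^2\le p^{2\eta}v$ for all admissible $U$ and $V$. This is the event
$\Good'$.

\step{A Gallager bound.} Condition on $X_{U^c}$, and let $\varphi$ be the
standard Gaussian density on the range of $Q$. Put
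\[
F(r)=\sum_{|V|\le v}\varphi(r-P_Vr)\,\ind[\|P_Vr\|^2\le p^{2\eta}v].
\]
Bounding the indicator by $\exp(v/2-p^{-2\eta}\|P_Vr\|^2/2)$ gives
\[
\log\int F\le v\big[\log(ep/v)+\tfrac12+\eta\log p\big]\le\ell\big[\log(p/\ell)+5\eta\log p\big].
\]
On the event in the lemma, $F(r)\ge\varphi(QW)$. Let $q=1/(1-\rho)$. By the
inequalities of Markov and H\"older, the probability of this event is at most
\[
\int F(r)^\rho\,\E_\xi\big[\varphi(r-Q\xi)^{1-\rho}\big]\,dr
\le\Big(\int F\Big)^\rho\big\|\E_\xi\,\varphi(\cdot-Q\xi)^{1/q}\big\|_q
=\Big(\int F\Big)^\rho\frac{\|f_Q\|_q}{\|\varphi\|_q}.
\]
Here $f_Q$ is the density of $Q(W+\xi/\sqrt q)$. The last step is a rescaling,
which uses that $\varphi^{1/q}$ is a Gaussian density of variance $q$ divided
by its $q$-norm. The coordinates of $W+\xi/\sqrt q$ are i.i.d., with a density
that we call $f$.

\step{Removing the projection.} We claim that, with $1/q_i=1-\rho Q_{ii}$,
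\begin{equation}\label{EqnBL}
\frac{\|f_Q\|_q}{\|\varphi\|_q}\le\prod_i\frac{\|f\|_{q_i}}{\|\phi_1\|_{q_i}} .
\end{equation}
We use the geometric Brascamp--Lieb inequality of Ball and Barthe
(see~\cite{BCCT}). It states that if linear maps $H_i$ on $\R^n$ and weights
$c_i>0$ satisfy $H_iH_i^*=I$ and $\sum_ic_iH_i^*H_i=I$, then
$\int\prod_iF_i(H_iy)^{c_i}dy\le\prod_i(\int F_i)^{c_i}$ for all $F_i\ge0$.
Equality holds for standard Gaussians.

For $1\le i\le n$ take $c_i=1/q_i$ and $H_i=c_i^{-1/2}e_i^T(I-\rho Q)^{1/2}$.
Take also $c_0=\rho$ and $H_0=Q$, viewed as a map onto its range. These maps
satisfy the hypotheses. After the substitution $x=(I-\rho Q)^{1/2}y$, the
inequality says that the ratio
\[
\frac{\int\prod_if_i(x_i)\,g(Qx)\,dx}{\|g\|_{1/\rho}\prod_i\|f_i\|_{q_i}}
\]
is maximized by $f_i=\phi_1$ and $g=\varphi^{q-1}$. The maximum is therefore
$\|\varphi\|_q/\prod_i\|\phi_1\|_{q_i}$. Taking $f_i=f$ and the supremum over
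$g$ proves~\eqref{EqnBL}.

\step{Reduction to equal magnitudes.} Let $f=\E\phi_{\sigma^2}$ and
$f_0=\E\phi_{\sigma_0^2}$, with random variances $\sigma^2\ge\sigma_0^2$. For
any $t\ge1$, the function $f^{t-1}$ is even and non-increasing on $[0,\infty)$.
Thus $\int f^t\le\int f_0f^{t-1}\le\|f_0\|_t\|f\|_t^{t-1}$, that is,
\begin{equation}\label{EqnMono}
\|f\|_t\le\|f_0\|_t .
\end{equation}
In our case $\sigma^2\ge1+(1-\rho)aL$. So the right side of~\eqref{EqnBL} is at
most $\exp\{-\sum_i\Phi_\ell(\rho Q_{ii},(1-\rho)a)\}$. Finally,
$\tr(I-Q)\le k=o(n)$, so all but $o(n)$ rows have $Q_{ii}\ge1-\eta$. \qed

\section{Proof of Lemma~\ref{LemRenyi}}\label{AppRenyi}

Put $\alpha=(1-\rho)a$, $q=1/(1-\rho')$ and $t=q-1$.

(a) By~\eqref{EqnMono} we may replace the mixture by
$f=(1-\pi_\ell)\phi_1+\pi_\ell\phi_{1+\alpha}$. H\"older's inequality gives
\[
\|f\|_q^q\le(1-\pi_\ell)\|\phi_1\|_q\|f\|_q^t+\pi_\ell\,\E f(\sqrt{1+\alpha}\,G)^t .
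\]
Since $\gamma k=O(1)$, we have $1-\pi_\ell\gtrsim1$. Hence
$\|\phi_1\|_q\|f\|_q^t\ge(1-\pi_\ell)^t\|\phi_1\|_q^q=1-O(\rho)$. Because
$2\phi_1(0)<1$, we also have
\[
f(x)\le\exp\big(-\min\{x^2/2,\ \log(\sqrt{1+\alpha}/\pi_\ell)\}\big).
\]
The logarithm here is at least $m_\ell-O(1)=(1-o(1))m_\ell$. Dividing the first
display by $\|\phi_1\|_q\|f\|_q^t$ yields
\[
\Phi_\ell(\rho',\alpha)\ge\pi_\ell\big[\Psi_{\ell,1}\big((1-o(1))\rho'\big)-O(\rho)\big].
\]
The function $\Psi_{\ell,1}$ is concave and vanishes at zero. Moreover,
$\Psi_{\ell,1}(\rho)\gtrsim\min\{1,\rho a,\rho m_\ell\}\gg\rho$. The claim
follows.

(b) Let $\sigma^2=1+\alpha L$ and $f=\E\phi_{\sigma^2}$. Put
$u=-\log(f(\sigma G)/\phi_1(0))\ge0$ and $u_0=G^2/2$. Then
\[
\frac{\|f\|_q^q}{\|\phi_1\|_q^q}=\frac{\E e^{-tu}}{\E e^{-tu_0}},\qquad
I:=\E u-\E u_0=h(f)-h(\phi_1).
\]
Concavity in $a$ gives $I\ge(1-\rho)I_\ell$. Also
$I\ge\frac12\E\log\sigma^2\gtrsim\ell b^2$, since $a$ and $\ell b^2$ are
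bounded.

From $f\ge(1+\ell b^2)^{-1/2}\phi_1$ we get $u\le u_0+u_1$, where
$u_1=\alpha Lu_0+\ell b^2/2$. Both $\E u_0u_1$ and $\E u_1^2$ are $O(\ell b^2)$.
The function $g(x)=(e^{-tx}-1+tx)/t^2$ satisfies $0\le g'(x)\le x$ for $x\ge0$.
So $g(u)\le g(u_0)+u_0u_1+u_1^2/2$, and therefore
\[
\E e^{-tu}\le\E e^{-tu_0}-tI+Ct^2I .
\]
As $\E e^{-tu_0}\le1$, it follows that
$\Phi_\ell(\rho',\alpha)\ge(t/q)(1-Ct)I\ge(1-C\rho)\rho'I_\ell$. \qed

\section{Proof of Lemma~\ref{LemDet}}\label{AppDet}

Let $M_i=I+\alpha\sum_{i'\le i}L_{i'}\Pi e_{i'}e_{i'}^T\Pi$ and
$r_i=e_i^T\Pi M_{i-1}^{-1}\Pi e_i$. Then
$\det M_n=\prod_i(1+\alpha L_ir_i)$, and $r_i$ depends only on
$L_1,\dots,L_{i-1}$. Define $g(r)=\E(1+\alpha L_1r)^{-1/2}$. The product
$\prod_i(1+\alpha L_ir_i)^{-1/2}/g(r_i)$ has mean one. It is thus enough to
bound $\prod_ig(r_i)$ on the event $\sum_iL_i\le Cz\lambda$.

Since $I\preceq M_{i-1}\preceq M_n$, we have $r_i\le\Pi_{ii}$ and
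\[
\sum_i(\Pi_{ii}-r_i)\le\tr(I-M_n^{-1})\le\alpha\sum_iL_i\le Cz\gamma\alpha n .
\]
The function $g$ is $(z\gamma\alpha/2)$-Lipschitz, so
\[
\sum_i(1-g(r_i))\ge n(1-g(\kappa))-\tfrac12z\lambda\alpha(\vartheta+Cz\gamma\alpha).
\]
The function $F(x)=1-(1+\kappa\alpha x)^{-1/2}$ has $F(0)=0$ and
$F''\ge-\alpha^2$. So $F(x)\ge xF(1)-\alpha^2x(x-1)$ for integers $x\ge0$, which
gives $1-g(\kappa)\ge z\gamma F(1)-(z\gamma\alpha)^2$. The lemma follows from
$g\le e^{-(1-g)}$. \qed

\begin{thebibliography}{99}\small

\bibitem{Ald} M.~Aldridge. The capacity of Bernoulli nonadaptive group testing.
arXiv:1511.05201.

\bibitem{BS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large
Dimensional Random Matrices}, 2nd ed. Springer, 2010.

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao. The Brascamp--Lieb
inequalities: finiteness, structure and extremals. \emph{Geom. Funct. Anal.}
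17, 2008.

\bibitem{BNST} C.~Butucea, M.~Ndaoud, N.~A. Stepanova and A.~B. Tsybakov.
Variable selection with Hamming loss. \emph{Ann. Statist.} 46, 2018.

\bibitem{CG} Y.~Chaabouni and D.~Gamarnik. The price of sparsity: sufficient
conditions for sparse recovery using sparse and sparsified measurements.
arXiv:2509.01809.

\bibitem{CS} J.~Chen and J.~Scarlett. Exact thresholds for noisy non-adaptive
group testing. arXiv:2401.04884.

\bibitem{DGL} L.~Devroye, L.~Gy\"orfi and G.~Lugosi. \emph{A Probabilistic
Theory of Pattern Recognition}. Springer, 1996.

\bibitem{FRG} A.~K. Fletcher, S.~Rangan and V.~K. Goyal. Necessary and
sufficient conditions for sparsity pattern recovery. \emph{IEEE Trans. Inf.
Theory} 55, 2009.

\bibitem{Gal} R.~G. Gallager. \emph{Information Theory and Reliable
Communication}. Wiley, 1968.

\bibitem{GZ} D.~Gamarnik and I.~Zadik. Sparse high-dimensional linear
regression. Estimating squared error and a phase transition. \emph{Ann.
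Statist.} 50, 2022.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum
mean-square error in Gaussian channels. \emph{IEEE Trans. Inf. Theory} 51, 2005.

\bibitem{Ing} Yu.~I. Ingster. Some problems of hypothesis testing leading to
infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 1997.

\bibitem{JJ} P.~Ji and J.~Jin. UPS delivers optimal phase diagram in
high-dimensional variable selection. \emph{Ann. Statist.} 40, 2012.

\bibitem{JKR} Y.~Jin, Y.-H. Kim and B.~D. Rao. Support recovery of sparse
signals. arXiv:1003.0888.

\bibitem{NT} M.~Ndaoud and A.~B. Tsybakov. Optimal variable selection and
adaptive noisy compressed sensing. arXiv:1809.03145.

\bibitem{OW} D.~Omidiran and M.~J. Wainwright. High-dimensional subset recovery
in noise: sparsified measurements without loss of statistical efficiency.
arXiv:0805.3005.

\bibitem{Rad} K.~Rahnama Rad. Sharp sufficient conditions on exact sparsity
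pattern recovery. arXiv:0910.0456.

\bibitem{RXZ} G.~Reeves, J.~Xu and I.~Zadik. The all-or-nothing phenomenon in
sparse linear regression. \emph{Proc. COLT}, 2019.

\bibitem{RTZ} S.~Roy, A.~Tewari and Z.~Zhu. High-dimensional variable selection
with heterogeneous signals: a precise asymptotic perspective. arXiv:2201.01508.

\bibitem{SC} J.~Scarlett and V.~Cevher. Limits on support recovery with
probabilistic models: an information-theoretic framework. \emph{IEEE Trans.
Inf. Theory} 63, 2017.

\bibitem{Wai} M.~J. Wainwright. Information-theoretic limits on sparsity
recovery in the high-dimensional and noisy setting. \emph{IEEE Trans. Inf.
Theory} 55, 2009.

\bibitem{WWR} W.~Wang, M.~J. Wainwright and K.~Ramchandran.
Information-theoretic limits on sparse signal recovery: dense versus sparse
measurement matrices. arXiv:0806.0604, 2008; \emph{IEEE Trans. Inf. Theory} 56,
2010. Theorem numbers refer to the arXiv version.

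\bibitem{ZF} R.~Zamir and M.~Feder. A generalization of the entropy power
inequality with applications. \emph{IEEE Trans. Inf. Theory} 39, 1993.

\end{thebibliography}

\end{document}
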